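\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.7in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\begin{document}
\title{Limits of Bell Nonlocality at LIGO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A quantized gravitational wave is shared by two receivers, such as an array of test masses and an instrument that reads the transmitted wave, with efficiencies $\eta_1,\eta_2$ and loss $\eta_0$. It is proved that the Bell-CHSH inequality can be violated exactly when $\eta_0<\min(\eta_1,\eta_2)$. The best value over all states and measurements falls short of $2\sqrt2$ by a fraction between $1/16$ and $1$ times $\eta_0/[(1-\eta_1)(1-\eta_2)]$, so no error-correcting code can undo the loss. All passive couplings that do allow $2\sqrt2$ are identified. A necessary and sufficient condition for Bell nonlocality of any depth is then derived for any number of arrays and settings.
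\end{abstract}

\section{Introduction}
In the transverse-traceless gauge, with $c=1$, a weak gravitational wave travelling along $z$ has the components
\beq
h_{ij}=h_+(t-z)\begin{pmatrix}1&0\\0&-1\end{pmatrix}_{ij}+h_\times(t-z)\begin{pmatrix}0&1\\1&0\end{pmatrix}_{ij}
\eeq
in the $xy$ plane. It acts on an array of test masses with second moment $I^{ij}$ through $H=-\frac14\ddot h_{ij}I^{ij}$. A normal mode $b$ of the array whose axes are turned by an angle $\phi$ responds to $h_+\cos2\phi+h_\times\sin2\phi$. When the wave is quantized and the mode is resonant, the rotating-wave approximation gives \cite{tobar,mw}
\beq
H=\hbar g\,(b^\dagger a_\phi+a_\phi^\dagger b),\qquad a_\phi=a_+\cos2\phi+a_\times\sin2\phi .
\eeq
The array is therefore a beam splitter which turns gravitons into phonons.

Ghose and Rajagopal \cite{gr} assigned a non-factorizable vector to a classical wave and the array it drives, and obtained the CHSH value $2\sqrt2$ from normalized intensities. As they point out, their value does not conflict with locality. We ask what can be reached by separate instruments that choose their settings independently and count every run. The wave can be read only by absorbing it, so the answer must involve the fraction that nobody absorbs.

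Consider $N$ receivers. We assume that
\begin{itemize}
\item[(i)] the coupling is linear and conserves the number of quanta;
\item[(ii)] the receivers and all unused modes start in their ground states;
\item[(iii)] the coupling is the same in each of $D$ time slots, where $D$ is arbitrary. Each receiver stores what it absorbs and afterwards makes any measurement on it.
\end{itemize}
In one slot, a graviton of polarization $v\in\mathbb C^2$ becomes the excitation $T_kv$ of receiver $k$, in the space $\mathcal K_k=\mathrm{ran}\,T_k$. Put
\beq
E_k=T_k^\dagger T_k,\qquad E_0=1-\sum_{k=1}^NE_k\geq0,\qquad T_0=E_0^{1/2}.
\eeq
Thus $\langle v|E_k|v\rangle$ is the probability of absorption by receiver $k$, and $E_0$ describes the loss. The map $V=T_0\oplus T_1\oplus\dots\oplus T_N$ is an isometry. Write $\Gamma(X)=\bigoplus_nX^{\otimes n}$ for second quantization, so that $\Gamma(XY)=\Gamma(X)\Gamma(Y)$. An arbitrary state of the wave is mapped by the isometry
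\beq
J=\Gamma(V\otimes1_D)
\eeq
into a product of Fock spaces $\mathcal F_0\otimes\mathcal F_1\otimes\dots\otimes\mathcal F_N$, and $\mathcal F_0$ is discarded.

Two properties of this model will be needed. First, for a given incident state, the joint state of any set of receivers depends only on their own $T_k$. Indeed, two ways of completing these maps to an isometry differ by a partial isometry on the discarded modes. Second, a graviton spread over a block of $2^q$ slots carries $q$ qubits. Let several gravitons occupy disjoint blocks, with definite polarizations and any joint state of their qubits. Then each of them independently reaches receiver $k$ with probability $\langle v|E_k|v\rangle$, with its qubits intact. The receiver finds this out by counting the quanta in the block.

We say that two receivers share a {\em common wave} if $E_k=\eta_k\Lambda$, with $\eta_1,\eta_2>0$ and the same nonzero projector $\Lambda$, and we then write $\eta_0=1-\eta_1-\eta_2$. Two aligned arrays are an example. So is the arrangement of \cite{gr}, if the array absorbs a fraction $\eta$ and the transmitted wave is read with efficiency $\zeta$:
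\beq
\eta_1=\eta,\qquad\eta_2=\zeta(1-\eta),\qquad\eta_0=(1-\zeta)(1-\eta).\label{ligo}
\eeq
For observables $A_0,A_1$ of receiver 1 and $B_0,B_1$ of receiver 2, with outcomes $\pm1$, let
\beq
S=\langle\mathcal B\rangle,\qquad\mathcal B=A_0(B_0+B_1)+A_1(B_0-B_1).
\eeq
Local models give $|S|\leq2$ \cite{chsh}, and quantum theory gives $|S|\leq2\sqrt2$ \cite{tsi}. We denote by $S_{\max}$ the supremum of $S$ over all $D$, all states of the wave and all measurements, with no limit on the energy.

\section{Schr\"odinger Cat and Quantized Gravity}
A classical wave is a c-number force and leaves each array in a coherent state. Even a random classical wave therefore produces only a mixture of product states, which satisfies every Bell inequality.

Quantum waves are also restricted. Let receiver $k$ have $m_k$ settings, with any finite number of outcomes. Call a set $C$ of receivers {\em covered} if
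\beq
\sum_{l\in C}(m_l-1)E_l\leq E_0.\label{cover}
\eeq
In that case we can form another isometry, with $m_l$ copies of $T_l$ for each $l\in C$, one copy of every other receiver's $T_k$, and the loss $[E_0-\sum_{l\in C}(m_l-1)E_l]^{1/2}$. Keeping any one copy of each receiver reproduces the true state. Now measure setting $x$ on copy $x$ of every $l\in C$, and call the list of results $\lambda=(\lambda_{l,x})$. The true probabilities of outcomes $a=(a_k)$ for settings $x=(x_k)$ then take the form
\beq
p(a|x)=\sum_\lambda q_\lambda\;p_\lambda(a_{\bar C}|x_{\bar C})\prod_{l\in C}\delta(a_l,\lambda_{l,x_l}),\label{model}
\eeq
where $\bar C$ is the complement of $C$. This is the symmetric-extension argument of \cite{tds}. For two receivers with two settings each, it gives a local model whenever $E_1\leq E_0$ or $E_2\leq E_0$.

For a common wave, a single mode suffices to show that this bound is sharp. Take any unit polarization $v$, put $\eta_k=\langle v|E_k|v\rangle$ for $k=0,1,2$, and suppose $\eta_1,\eta_2>0$. Send the cat state $|\alpha v\rangle-|{-\alpha v}\rangle$ with $\alpha>0$. The normalized output is
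\beq
|\Psi\rangle=\frac{|u_0,u_1,u_2\rangle-|{-u_0},-u_1,-u_2\rangle}{\sqrt{2(1-s_0s_1s_2)}},\qquad u_k=\alpha T_kv,\qquad s_k=\langle u_k|{-u_k}\rangle=e^{-2\alpha^2\eta_k}.
\eeq
On the span of $|{\pm u_k}\rangle$, let $X_k$ be the parity, and let $Z_k$ exchange the normalized even and odd combinations. These are anticommuting Pauli operators, with
\beq
\langle\pm u_k|Z_k|{\pm u_k}\rangle=\pm\sqrt{1-s_k^2},\quad\langle u_k|Z_k|{-u_k}\rangle=0,\quad\langle\pm u_k|X_k|{\pm u_k}\rangle=s_k,\quad\langle u_k|X_k|{-u_k}\rangle=1.
\eeq
Hence
\beq
\langle Z_1Z_2\rangle=\frac{\sqrt{(1-s_1^2)(1-s_2^2)}}{1-s_0s_1s_2},\qquad\langle X_1X_2\rangle=\frac{s_1s_2-s_0}{1-s_0s_1s_2}.
\eeq
Choose $A_0=Z_1$, $A_1=X_1$ and $B_{0,1}=Z_2\cos\theta\pm X_2\sin\theta$. The best $\theta$ gives
\beq
\frac{S^2}4=\langle Z_1Z_2\rangle^2+\langle X_1X_2\rangle^2=1+\frac{s_0^2-s_1^2-s_2^2+(2-s_0^2)s_1^2s_2^2}{(1-s_0s_1s_2)^2}.\label{cat}
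\eeq
If $\kappa=\min(\eta_1,\eta_2)-\eta_0$ is positive, then $s_0^2\geq s_1^2+s_2^2$ as soon as $4\kappa\alpha^2\geq\ln2$, and so $S>2$. If $\eta_0=0$, then $S\to2\sqrt2$ as $\alpha\to\infty$. Together with (\ref{model}), this proves the following.

\medskip\noindent
{\bf I.} {\em For a common wave, $S_{\max}>2$ if and only if $\eta_0<\min(\eta_1,\eta_2)$. Otherwise no Bell inequality with two settings per receiver can be violated, whatever the number of outcomes.}

\medskip
In the arrangement (\ref{ligo}), the condition is $\zeta>1/2$ together with $1-\zeta<\eta/(1-\eta)$. A weakly coupled array is thus no obstacle in itself, provided the transmitted wave is read almost completely. For two equal aligned arrays, the condition is $\eta_1=\eta_2>1/3$.

\section{Tsirelson's Bound in Quantized Gravity: A Bell-CHSH Test}
If two receivers absorb orthogonal polarizations, each with efficiency above $1/2$, error correction restores the value $2\sqrt2$ \cite{sl}. We now show that this cannot happen for a common wave, however small the loss.

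Let $\mathcal W=\mathrm{ran}\,V$, and let $\mathcal A_k=(\mathcal W+\mathcal K_k)\ominus\mathcal W$ for $k=1,2$. Define $\rho$ as the cosine of the smallest angle between $\mathcal A_1$ and $\mathcal A_2$, with $\rho=0$ if either space is trivial. The space $\mathcal A_k$ consists of the vectors $(1-VV^\dagger)e$ with $e\in\mathcal K_k$, and
\beq
\langle e|(1-VV^\dagger)|e'\rangle=\langle e|e'\rangle-\langle T_k^\dagger e|T_l^\dagger e'\rangle\qquad(e\in\mathcal K_k,\ e'\in\mathcal K_l).
\eeq
For a common wave, $T_k^\dagger$ is $\sqrt{\eta_k}$ times a unitary map onto $\mathrm{ran}\,\Lambda$. Since $\mathcal K_1\perp\mathcal K_2$, it follows that
\beq
\rho^2=\frac{\eta_1\eta_2}{(1-\eta_1)(1-\eta_2)},\qquad1-\rho^2=\frac{\eta_0}{(1-\eta_1)(1-\eta_2)}.\label{rho}
\eeq

The number $\rho$ controls correlations for every state and every $D$. Let $\psi$ be a pure state of the wave, and put $\Psi=J\psi$ and $\Pi=JJ^\dagger$. Let $Q,Q_1,Q_2$ project onto $\mathcal W$, $\mathcal W+\mathcal K_1$, $\mathcal W+\mathcal K_2$, each tensored with $\mathbb C^D$, so that $\Pi=\Gamma(Q)$. Take any bounded operators $A$ on $\mathcal F_1$ and $B$ on $\mathcal F_2$.

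The range of $\Gamma(Q_1)$ contains $\mathrm{ran}\,\Pi$ and has $\mathcal F_1$ as a tensor factor, so it is invariant under $A$. Hence $a=(1-\Pi)A\Psi$ is fixed by $\Gamma(Q_1)$. Likewise $b=(1-\Pi)B\Psi$ is fixed by $\Gamma(Q_2)$, and therefore $\langle a|b\rangle=\langle a|\Gamma(Q_1Q_2)|b\rangle$. With respect to $\mathrm{ran}\,Q\oplus\ker Q$ we have $Q_1Q_2=1\oplus Y$, where $Y=(Q_1-Q)(Q_2-Q)$ has norm $\rho$. So $\Gamma(Q_1Q_2)$ preserves the number $\ell$ of quanta in $\ker Q$, and has norm at most $\rho^\ell$ on that sector. The projector $1-\Pi$ removes the sector $\ell=0$. Consequently
\beq
|\langle a|b\rangle|\leq\rho\,\|a\|\,\|b\|,\qquad\|a-b\|^2\geq(1-\rho^2)\|b\|^2,\label{angle}
\eeq
where the second inequality follows from the first by completing a square.

Now suppose that $\|E_2\|\leq1/2$. The quantity $S$ is linear in the state and in each observable, and every Hermitian contraction $A$ is the average of $\mathrm{sgn}(A-t)$ over $t\in[-1,1]$. We may therefore take $\psi$ pure and $A_x^2=B_y^2=1$. Write
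\beq
S=2\sqrt2\,(1-\Delta),\qquad w_y=\|(1-\Pi)B_y\Psi\|,\qquad\hat A_{0,1}=(A_0\pm A_1)/\sqrt2.
\eeq
Expanding the squares gives $\sum_y\|(\hat A_y-B_y)\Psi\|^2=4-\sqrt2S=4\Delta$. Projecting with $1-\Pi$ and using (\ref{angle}), we obtain
\beq
(1-\rho^2)(w_0^2+w_1^2)\leq4\Delta.\label{leak}
\eeq
A large CHSH value thus forces $B_0\Psi$ and $B_1\Psi$ to lie close to $\mathrm{ran}\,\Pi$.

This in turn makes the commutator of $B_0$ and $B_1$ small there. Since $\|E_2\|\leq1/2$, the map $V'=T_2\oplus T_2\oplus(1-2E_2)^{1/2}$ is an isometry. Let $J'=\Gamma(V'\otimes1_D)$. Let $B_0'$ be $B_0$ acting on the first copy, and let $B_1'$ be $B_1$ acting on the second. These two operators commute. Each copy has the same state as receiver 2 for every input, so
\beq
J'^\dagger B_y'J'=J^\dagger B_yJ\equiv\bar B_y,\qquad\|(1-J'J'^\dagger)B_y'J'\psi\|^2=1-\|\bar B_y\psi\|^2=w_y^2.
\eeq
Insert $JJ^\dagger$ or $J'J'^\dagger$ between the two observables in $J^\dagger B_0B_1J\psi$ and $J'^\dagger B_0'B_1'J'\psi$. This shows that both vectors lie within $w_1$ of $\bar B_0\bar B_1\psi$, and hence within $2w_1$ of each other. In the same way, $J^\dagger B_1B_0J\psi$ lies within $2w_0$ of $J'^\dagger B_1'B_0'J'\psi$. The two primed vectors are equal, and therefore
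\beq
\|\Pi\,[B_0,B_1]\Psi\|\leq2(w_0+w_1).\label{comm}
\eeq

On the other hand, a large CHSH value needs large commutators, by Landau's identity $\mathcal B^2=4-[A_0,A_1][B_0,B_1]$ \cite{landau}. Put $\xi=\frac12[A_1,A_0]\Psi$ and $\chi=\frac12[B_0,B_1]\Psi$. Both have norm at most 1, and $S^2\leq4+4|\langle\xi|\chi\rangle|$. Using (\ref{angle}), the Cauchy-Schwarz inequality, (\ref{comm}) and (\ref{leak}) in turn,
\begin{align}
|\langle\xi|\chi\rangle|^2&\leq\big(\|\Pi\xi\|\,\|\Pi\chi\|+\rho\,\|(1-\Pi)\xi\|\,\|(1-\Pi)\chi\|\big)^2\nonumber\\
&\leq\rho^2+(1-\rho^2)\|\Pi\chi\|^2\nonumber\\
&\leq\rho^2+2(1-\rho^2)(w_0^2+w_1^2)\;\leq\;\rho^2+8\Delta.
\end{align}
Also $S^2/4-1=2(1-\Delta)^2-1\geq1-4\Delta$. If $\Delta\leq1/4$, it follows that $1-8\Delta\leq(1-4\Delta)^2\leq\rho^2+8\Delta$, that is, $\Delta\geq(1-\rho^2)/16$. If $\Delta>1/4$, the same inequality is trivial. The receivers can be interchanged, so for any coupling
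\beq
\min(\|E_1\|,\|E_2\|)\leq\frac12\quad\Longrightarrow\quad S_{\max}\leq2\sqrt2\left(1-\frac{1-\rho^2}{16}\right).\label{upper}
\eeq
The hypothesis always holds for a common wave, because $\eta_1+\eta_2\leq1$.

We next construct a common wave whose deficit is of the same order. Send gravitons $1,\dots,n$, polarized in $\mathrm{ran}\,\Lambda$. Graviton 1 carries qubits $q_2,\dots,q_n$, and graviton $j\geq2$ carries one qubit $q_j'$. Each pair $(q_j,q_j')$ is in the Bell state $(|00\rangle+|11\rangle)/\sqrt2$. The receivers follow this rule:
\begin{itemize}
\item a receiver that holds graviton 1 selects $q_j$, where $j$ is the first graviton it does {\em not} hold;
\item a receiver that lacks graviton 1 selects $q_j'$, where $j$ is the first graviton it {\em does} hold.
\end{itemize}
On the selected qubit, receiver 1 measures $Z$ or $X$, and receiver 2 measures $(Z\pm X)/\sqrt2$. If there is no such $j$, the receiver outputs a fair coin.

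They select the two halves of one pair exactly when gravitons $1,\dots,j-1$ go to one receiver and graviton $j$ goes to the other, for some $j$. Those runs contribute $2\sqrt2$. In all other runs the outputs are independent fair bits and contribute zero. Hence
\beq
\frac S{2\sqrt2}=\sum_{j=2}^n\big(\eta_1^{j-1}\eta_2+\eta_2^{j-1}\eta_1\big)\;\longrightarrow\;\frac{\eta_1\eta_2}{1-\eta_1}+\frac{\eta_1\eta_2}{1-\eta_2}=(1+\eta_0)\rho^2
\eeq
as $n\to\infty$. With (\ref{rho}) and (\ref{upper}), this gives our main result.

\medskip\noindent
{\bf II.} {\em For every common wave,}
\beq
\frac1{16}\,\frac{\eta_0}{(1-\eta_1)(1-\eta_2)}\;\leq\;1-\frac{S_{\max}}{2\sqrt2}\;\leq\;\frac{\eta_0}{(1-\eta_1)(1-\eta_2)}.\label{main}
\eeq

\medskip
In the arrangement (\ref{ligo}), the right-hand side is $(1-\zeta)/(1-\zeta+\zeta\eta)$. The value $2\sqrt2$ of \cite{gr} can therefore be approached in a Bell test if and only if $\zeta=1$.

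The bound also limits entanglement itself. Suppose that local operations and shared randomness produce two qubits with fidelity $f$ to a Bell state. Twirling them gives $S=2\sqrt2(4f-1)/3$. Hence $1-f\geq3(1-\rho^2)/64$ for every encoding of a common wave.

We can now treat an arbitrary coupling. Call a polarization $v$ {\em divided without loss} if $E_0v=0$ while $E_1v\neq0$ and $E_2v\neq0$. If such a $v$ exists, (\ref{cat}) gives $S_{\max}=2\sqrt2$.

The same value is reached if $\|E_1\|,\|E_2\|>1/2$. Gravitons polarized along a top eigenvector of $E_k$ form an erasure channel to receiver $k$, with survival probability $\|E_k\|$. Its quantum capacity without classical communication is $2\|E_k\|-1>0$ \cite{bds}. Each half of a Bell pair can thus be delivered with fidelity arbitrarily close to 1.

Suppose that neither alternative holds. Then (\ref{upper}) applies, and it remains to show that $\rho<1$. The spaces are finite dimensional, so $\rho=1$ would give a nonzero vector $h\in\mathcal A_1\cap\mathcal A_2$. Choose $e_k\in\mathcal K_k$ with $h-e_k\in\mathcal W$. Neither $e_k$ vanishes, since $h\notin\mathcal W$. Then $e_1-e_2=Vv$ for some $v$, and this $v$ is divided without loss, a contradiction.

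\medskip\noindent
{\bf III.} {\em For any two receivers, $S_{\max}=2\sqrt2$ if and only if either both $\|E_1\|$ and $\|E_2\|$ exceed $1/2$, or some polarization is divided without loss.}

\section{Nonlocality in Quantized Gravity: A Test with Many Arrays and Settings}
Return to $N$ receivers with $m_1,\dots,m_N$ settings, and let $\pi$ be a partition of the receivers into groups. Following Svetlichny \cite{svet}, call a {\em $\pi$-model} any mixture of deterministic strategies in which the outputs of each group depend only on the settings of that group. Unlimited communication inside a group is allowed. Ordinary local models correspond to groups of size one.

Call $\pi$ {\em admissible} if the complement of one of its groups is covered in the sense of (\ref{cover}). By (\ref{model}), every correlation produced by the wave has a $\pi$-model for every admissible $\pi$. We shall construct one wave that excludes all the other partitions together.

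For each uncovered set $C$, choose a unit polarization $v_C$ on which (\ref{cover}) fails. With $p_{C,k}=\langle v_C|E_k|v_C\rangle$, this means that
\beq
\sum_{l\in C}m_l\,p_{C,l}+\sum_{k\in\bar C}p_{C,k}\geq1+\gamma,\label{excess}
\eeq
where one $\gamma>0$ serves for all of the finitely many $C$. Let $M=\sum_km_k$ and $\delta=\gamma/2M$. Call a pair $z=(k,x)$ of a receiver and one of its settings a {\em label}. Give the $M$ labels distinct binary words $(\beta_1(z),\dots,\beta_r(z))$, where $r=\lceil\log_2M\rceil$.

For each uncovered $C$, send a family $I_C$ of $n$ gravitons with polarization $v_C$, and number all the gravitons consecutively. For every two gravitons $i<j$ and every $s,t\in\{1,\dots,r\}$, let $i$ and $j$ share a register $(i,j,s,t)$ of $L$ Bell pairs.

A receiver with label $z$ reports the set $R_k$ of gravitons it holds, and the bits obtained by measuring all their qubits. In register $(i,j,s,t)$, the qubits of $i$ are measured with $Z$ or $X$ according as $\beta_s(z)=0$ or $1$. Those of $j$ are measured with $(Z+X)/\sqrt2$ or $(Z-X)/\sqrt2$ according as $\beta_t(z)=0$ or $1$. A run {\em passes} if the following three conditions hold.
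\begin{itemize}
\item[(a)] The sets $R_1,\dots,R_N$ are pairwise disjoint.
\item[(b)] $|R_k\cap I_C|\geq(p_{C,k}-\delta)n$ for every $k$ and every uncovered $C$.
\item[(c)] Whenever $i<j$ are reported with labels $z$ and $z'$, then in each register $(i,j,s,t)$ at least $4L/5$ of the bit pairs $(b,b')$ satisfy $b\oplus b'=\beta_s(z)\beta_t(z')$.
\end{itemize}
Define
\beq
F=\sum_xp(\text{fail}\,|\,x),
\eeq
where the sum runs over all choices of settings. We claim that every $\pi$-model with inadmissible $\pi$ obeys the Bell inequality
\beq
F\geq1.\label{bell}
\eeq

It is enough to show that no deterministic strategy passes for all $x$. Suppose that one does. Let $U_z$ be the set of gravitons reported with label $z$ for at least one choice of settings. If $z$ and $z'$ belong to different groups, then $U_z\cap U_{z'}=\emptyset$. This follows from (a), because the settings of different groups can be chosen independently. Call a group {\em overloaded} if it has two labels $z\neq z'$ with $U_z\cap U_{z'}\neq\emptyset$.

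Take any group $G$. Its complement $C$ is uncovered, because $\pi$ is inadmissible. Suppose that no group other than $G$ is overloaded. Then the sets $U_{(l,x)}$ with $l\in C$ are pairwise disjoint. Fix any settings for $G$. The resulting sets $R_k$, $k\in G$, are disjoint from one another and from those $U_{(l,x)}$. Counting inside $I_C$, and using (b) and (\ref{excess}), we find
\beq
n\geq n\sum_{l\in C}m_l(p_{C,l}-\delta)+n\sum_{k\in G}(p_{C,k}-\delta)\geq n(1+\gamma/2),
\eeq
which is impossible. So some group other than $G$ is overloaded. Repeating the argument with that group in place of $G$ yields two distinct overloaded groups.

One of these groups reports a graviton $i$ with two different labels, under two choices of its settings. The other does the same for a graviton $j$. We have $i\neq j$, and may take $i<j$. Choose a position $s$ where the words of the first two labels differ, and a position $t$ where those of the other two differ. Keep the settings of all remaining groups fixed.

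The four combinations of settings now pose all four CHSH questions to register $(i,j,s,t)$. The bits of $i$ depend only on the first group's choice, and those of $j$ only on the second's. Each of the $L$ bit pairs can therefore satisfy at most three of the four conditions, making at most $3L$ successes in all. But (c) requires $16L/5$. This contradiction proves (\ref{bell}).

For the quantum state, (a) always holds. The count in (b) is binomial with mean $np_{C,k}$. The bit pairs in a register succeed independently, each with probability $\cos^2(\pi/8)>0.85$. There are at most $2^Nn$ gravitons, so Hoeffding's inequality \cite{hoef} and the union bound give
\beq
F\leq\Big(\prod_km_k\Big)\Big[N2^Ne^{-2\delta^2n}+(2^Nnr)^2e^{-L/200}\Big].
\eeq
This can be made smaller than any $\epsilon>0$, by choosing first $n$ and then $L$ large. Since $F\geq0$ for every distribution, models obeying (\ref{bell}) can have total weight at most $\epsilon$ in any convex decomposition of these correlations.

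\medskip\noindent
{\bf IV.} {\em All correlations obtainable with $m_1,\dots,m_N$ settings have a $\pi$-model if and only if $\pi$ is admissible. For every $\epsilon>0$, there is one wave and one test for which the models of all inadmissible partitions together have weight at most $\epsilon$. In particular, if the largest covered set has $c$ members, the largest attainable depth of nonlocality, meaning the group size needed to explain the correlations, is exactly $\max(1,N-c)$.}

\medskip
The last assertion holds because the complement of any group with fewer than $N-c$ members is too large to be covered.

As an example, let two arrays absorb linear polarizations whose axes differ by an angle $\phi$. Then $E_k=\eta_k|v_k\rangle\langle v_k|$ with $|\langle v_1|v_2\rangle|=|\cos2\phi|$, and we take $\eta_k<1$. Array 1 is covered when $m_1E_1\leq1-E_2$, that is, when $m_1\eta_1\langle v_1|(1-E_2)^{-1}|v_1\rangle\leq1$. Bell nonlocality is therefore possible exactly when
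\beq
m_1\eta_1(1-\eta_2\sin^22\phi)>1-\eta_2\qquad\text{and}\qquad m_2\eta_2(1-\eta_1\sin^22\phi)>1-\eta_1.
\eeq
Any nonzero coupling suffices if enough settings are used.

For $N\geq2$ aligned arrays, each with efficiency $\eta$ and $m$ settings, $C$ is covered when $|C|(m-1)\eta\leq1-N\eta$. The exact conditions for nonlocality and for genuine $N$-partite nonlocality are then, respectively,
\beq
\eta>\frac1{(N-1)m+1}\qquad\text{and}\qquad\eta>\frac1{N+m-1}.
\eeq
Two aligned arrays with $1/3<\eta<1/2$ thus show a separation. By IV, their two-setting correlations can have local weight arbitrarily close to zero. By II, they can never come arbitrarily close to sharing a single Bell pair.

These are limits of principle. Real graviton absorption efficiencies are minute \cite{cdr}, no source of the required states is known, and we have not modelled the optical readout of LIGO. Thermal excitation of the arrays cannot help, since a mixture of coherent states only adds random local displacements. The exact value of $S_{\max}$ within (\ref{main}) remains open, as does the complete CHSH threshold when $E_1$ and $E_2$ are not proportional.

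Earlier studies of quantized waves have treated correlations \cite{mw} and entanglement \cite{nandi} between detectors, and a Bell test has been proposed for the static fields of entangled masses \cite{das}. In the theory of lossy Bell tests, the closest result to II and III is that of Scala and Lupo \cite{sl}. For two separately lossy arms, they show that $S_{\max}$ jumps from $2$ to $2\sqrt2$ at efficiency $1/2$. Statement II shows that a common wave never recovers $2\sqrt2$, and III covers both situations. Local models based on extendibility \cite{tds,masini} or on guessing settings \cite{mp} give necessary conditions for nonlocality, and Massar \cite{massar} showed that arbitrarily low efficiency can be tolerated in high dimension. Statement IV shows that the extendibility condition is also sufficient in every passive network of the kind considered here. To our knowledge II, III and IV are new.

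\section{Acknowledgement}
The question is due to Ghose and Rajagopal \cite{gr}. Wilson, Jeong and Kim \cite{wjk} computed the CHSH value of a symmetrically divided lossy cat state. Equation (\ref{cat}) extends that calculation to unequal shares, and I adds the threshold and its optimality over all states. Inequality (\ref{angle}) is modelled on the tensorization of maximal correlation \cite{wit,br}. The rule of selecting the first graviton is adapted from min-wise sampling \cite{broder}. The use of many CHSH pairs under a common setting to suppress the local weight comes from \cite{bchkp}.

\end{document}
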